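\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\diam}{\operatorname{diam}}

\title[Cylinders, cones and exponential integrability]{Extremal dilatations of cylinders and cones, and exponential integrability in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1965 Gehring and V\"ais\"al\"a left open the problem of finding the least outer dilatation of a quasiconformal map of the ball onto an infinite cylinder or a convex circular cone. We solve it in the limit of high dimension. The answer is $\sqrt2$ for the cylinder and $\sqrt{1+\cos\theta}$ for the cone of half-angle $\theta$. We also show that, for $K$-quasiconformal maps of the ball in $\R^n$ with $K\ge\sqrt2$, the best exponent in the Chang--Marshall inequality of Poggi-Corradini and Rajala is asymptotic to $nK/\sqrt{K^2-1}$. Both results come from an estimate for spheres that link a tube. The exact constants in a fixed dimension remain open.
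\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$. We write $\B^n$ and $\St^{n-1}$ for the unit ball and sphere of $\R^n$, and $\alpha_n$ and $\omega_{n-1}$ for their measures. Lebesgue measure is $|E|$ and Hausdorff measure is $\cH_s$. Points are written $x=(x',x_n)$, and $\R^n_+=\{x_n>0\}$. Our error terms are multiples of
\[
\eta=\sqrt{(\log n)/n}.
\]

A continuous map $f\in W^{1,n}_{loc}(\Omega,\R^n)$ is {\sf $K$-quasiregular} if
\[
\|Df(x)\|^n\le KJ(x,f)
\]
almost everywhere, where $\|\cdot\|$ is the operator norm and $J$ is the Jacobian. It is {\sf $K$-quasiconformal} if it is also injective. In that case the conformal modulus of every path family satisfies
\begin{equation}\label{eq:pol}
\Mod f\Gamma\le K^{n-1}\Mod\Gamma .
\end{equation}
For the general theory see \cite{Re}, \cite{Ri} and \cite{V}.

Poggi-Corradini and Rajala \cite{PR} extended the Chang--Marshall inequality \cite{CM} to quasiregular maps. They pointed out two things that are not understood in space: the best exponent, in particular for large $n$, and the least dilatation of a map from the ball onto a cylinder. The second problem goes back to Gehring and V\"ais\"al\"a \cite{GV}. In this paper we determine both quantities asymptotically as $n\to\infty$, the first for injective maps with $K\ge\sqrt2$.

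\subsection{Cylinders and cones}

The {\sf inner coefficient} $K_I(D)$ of a domain $D\subset\R^n$ is the infimum of those $K$ for which some $K$-quasiconformal map takes $\B^n$ onto $D$. (The name refers to the inner dilatation of the inverse map.) Let
\[
D_0=\{y:|y'|<1\},\qquad D_\theta=\{y:|y'|<y_n\tan\theta\},\quad 0<\theta<\pi/2 .
\]
Gehring and V\"ais\"al\"a computed the outer coefficients of these domains, but for the inner ones they obtained only bounds. Their dilatations are the square roots of ours.

\begin{theoremA}[\cite{GV}, Sections 8 and 9]
For $n=3$ and $0\le\theta<\pi/2$,
\[
(1+\cos\theta)^{1/3}\le K_I(D_\theta)\le(1+\cos\theta)^{1/2}.
\]
\end{theoremA}

Cones in higher dimensions were studied in \cite{HV}. The upper bound in Theorem A holds for every $n$. The length--area argument behind the lower bound gives a number that tends to $1$ as $n\to\infty$. We show that it is the upper bound that is asymptotically correct.

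\begin{theorem}\label{thm:cone}
For each $0\le\theta<\pi/2$ there is $C=C(\theta)$ such that, for all $n\ge3$,
\[
\sqrt{1+\cos\theta}-C\sqrt{\frac{\log n}{n}}\ \le\ K_I(D_\theta)\ \le\ \sqrt{1+\cos\theta}.
\]
In particular, the inner coefficient of the cylinder tends to $\sqrt2$.
\end{theorem}

No symmetry is assumed of the competing maps.

\subsection{Exponential integrability}

Let $f^\star$ denote the radial boundary values of $f$.

\begin{theoremB}[Poggi-Corradini and Rajala \cite{PR}]
Let $\beta=(n-1)(n/2K)^{1/(n-1)}$. The integrals
\begin{equation}\label{eq:cm}
\int_{\St^{n-1}}\exp\big(\beta|f^\star|^{\frac n{n-1}}\big)\,d\cH_{n-1}
\end{equation}
are uniformly bounded over all $K$-quasiregular $f:\B^n\to\R^n$ with
\begin{equation}\label{eq:norm}
f(0)=0,\qquad \int_{\B^n}J(x,f)\,dx\le\alpha_n .
\end{equation}
\end{theoremB}

For fixed $K$ this exponent is asymptotic to $n$. The analogous inequality for monotone Sobolev functions, with its sharp exponent, is in \cite{PPR}. For analytic functions even the best bound for \eqref{eq:cm} is now known \cite{FI}.

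Let $\beta(n,K)$ be the supremum of the exponents for which \eqref{eq:cm} is uniformly bounded over the $K$-quasiconformal maps satisfying \eqref{eq:norm}.

\begin{theorem}\label{thm:expint}
For every $K>1$ there is $C=C(K)$ such that, for $n\ge C$,
\[
\frac{\beta(n,K)}n\ge\frac K{\sqrt{K^2-1}}-C\eta .
\]
If $K\ge\sqrt2$, then also $\beta(n,K)/n\le K/\sqrt{K^2-1}+C\eta$. Hence
\[
\lim_{n\to\infty}\frac{\beta(n,K)}n=\frac K{\sqrt{K^2-1}},\qquad K\ge\sqrt2 .
\]
\end{theorem}

So for injective maps of fixed dilatation, the exponent of Theorem B falls short of the truth by a definite factor in high dimensions. The upper bound in Theorem \ref{thm:expint} applies a fortiori to the quasiregular class. Our proof of the lower bound uses injectivity in an essential way.

\subsection{Further remarks}

In a fixed dimension the bound $\sqrt2$ is never the exact value. Put
\[
\Lambda(\phi)=\frac{n-1}{\sin^{n-1}\phi}\int_0^\phi\sin^{n-2}v\,dv .
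\]

\begin{proposition}\label{prop:better}
The equation $\Lambda(\phi)=\cos\phi+\sin\phi$ has a unique root $\phi_n$ in $(\pi/4,\pi/2)$, and $K_I(D_0)\le\Lambda(\phi_n)<\sqrt2$.
\end{proposition}

For $n=3$ this bound is the positive root $1.3553\ldots$ of $K^3+3K^2=8$.

\subsection{Open questions}

We have not been able to settle the following.

\begin{question}
Is $K_I(D_0)=\Lambda(\phi_n)$ for every $n\ge3$?
\end{question}

\begin{question}
How does the best exponent in \eqref{eq:cm} behave for large $n$ when $K<\sqrt2$, or when non-injective maps are admitted?
\end{question}

\subsection{A growth estimate}

Theorem \ref{thm:expint} will be deduced from a pointwise bound.

\begin{theorem}\label{thm:growth}
For every $K>1$ there is $C=C(K)$ with the following property. If $n\ge C$, and $f:\B^n\to\R^n$ is $K$-quasiconformal and satisfies \eqref{eq:norm}, then
\[
|f(x)|\le\Big(\sqrt{1-K^{-2}}+C\eta\Big)\Big(\log\frac{1+|x|}{1-|x|}\Big)^{\frac{n-1}n}
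\]
for $r_0\le|x|<1$, where $r_0=r_0(n,K)<1$.
\end{theorem}

Estimates of Beurling type, as in \cite{PR}, use paths that run along a tube. There $K$ enters through $K^{1/(n-1)}$ and is lost in the limit. We use the $(n-2)$-spheres that go around the tube, for which $K$ enters to the first power. The difficulty is to bound the modulus of these spheres when the image of the tube has no symmetry. We attach to the tube a curve of centers in hyperbolic $(n+1)$-space and control the modulus by the length of that curve. This is Proposition \ref{prop:core}, from which Theorems \ref{thm:cone} and \ref{thm:growth} follow.

Several ingredients are borrowed. The centers are the barycenters of Douady and Earle \cite{DE}, differentiated as in Besson, Courtois and Gallot \cite{BCG}. The area bound for a balanced sphere is the argument of Li and Yau \cite{LY}. Intersecting spanning surfaces is the usual approach to Gehring's link problem \cite{BS}; see \cite{GP} for a conformal version of that problem. Our metric is an envelope of Poisson kernels in the manner of Epstein \cite{E}, and its volume is estimated as in the upcrossing proof \cite{JS} of Hotelling's tube inequality.

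\section{Barycenters and symmetrization}\label{sec:bary}

In this section and the next, $f:\R^n_+\to\R^n$ is $K$-quasiconformal and $\delta_*>0$ is fixed. The letter $C$ denotes constants that depend only on $\delta_*$ and on an upper bound for $K$. We assume that $n$ exceeds such a constant.

Off the $x_n$-axis we use the coordinates
\[
t=\log|x|,\qquad \sinh\delta=x_n/|x'|,\qquad \omega=x'/|x'|\in\St^{n-2},
\]
and we put $\delta=\infty$ on the axis. Then
\begin{equation}\label{eq:metric}
|dx|^2/|x'|^2=d\delta^2+\cosh^2\delta\,dt^2+d\omega^2 .
\end{equation}

Let $\Hy^{n+1}=\R^n\times(0,\infty)$ carry its hyperbolic metric. For $p=(b,s)\in\Hy^{n+1}$ and $y\in\R^n$, set $w=(y-b)/s$ and
\[
\Theta_p(y)=\frac{(2w,\,|w|^2-1)}{|w|^2+1}\in\St^n,\qquad P_p(y)=\frac{2s}{s^2+|y-b|^2}.
\]
Thus $\Theta_p$ is a stereographic projection with conformal factor $P_p$, and $d\mu_p=\omega_n^{-1}P_p^n\,dy$ is a probability measure. For fixed $y$, the function $p\mapsto\log P_p(y)$ is $1$-Lipschitz. We write $o=(0,1)\in\Hy^{n+1}$.

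\begin{lemma}[\cite{DE}, Sections 2 and 11]\label{lem:DE}
For every probability measure $\nu$ on $\R^n$ without atoms there is a unique $p\in\Hy^{n+1}$ with $\int\Theta_p\,d\nu=0$. This point, the {\sf barycenter} of $\nu$, depends continuously on $\nu$ in the weak topology. It tends to $(y,0)$ when $\nu$ tends to the point mass at $y$.
\end{lemma}

The $n$-th coordinate of $\Theta_p(y)$ has the sign of $y_n-b_n$. Therefore
\begin{equation}\label{eq:hull}
\text{if $\nu$ is carried by }\{y_n\le z\},\text{ then }b_n\le z,
\end{equation}
and similarly with both inequalities reversed.

Let $M:\B^n\to\R^n_+$ be a sense-preserving M\"obius map with $M(0)=e_n$ and $M(e_n)=\infty$. For $\delta>0$ and $t\in\R$ put
\[
M_{\delta,t}(w)=e^tM(e^{-\delta}w),\qquad B(\delta,t)=M_{\delta,t}(\B^n).
\]
This is the hyperbolic ball in $\R^n_+$ with center $e^te_n$ and radius $R(\delta)$, where $\sinh R(\delta)=1/\sinh\delta$. The hyperbolic distance $d$ from $x$ to the axis satisfies $\sinh d=|x'|/x_n$. Hence
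\begin{equation}\label{eq:ball}
B(\delta,t)\subset\{x:\ \delta(x)>\delta,\ |t(x)-t|<R(\delta)\}.
\end{equation}
Let $m$ be the restriction of $2\mu_o$ to $\B^n$. We define $F(\delta,t)\in\Hy^{n+1}$ to be the barycenter of $(f\circ M_{\delta,t})_*m$. By Lemma \ref{lem:DE}, $F(\delta,t)\to(f(e^te_n),0)$ as $\delta\to\infty$, locally uniformly in $t$.

\begin{lemma}\label{lem:center}
Let $p=(b,s)=F(\delta,t)$.
\begin{enumerate}
\item[(i)] $F$ is $C^1$, and in the hyperbolic metric
\[
|\partial_\delta F|\le1+C\eta,\qquad|\partial_tF|\le(1+C\eta)\cosh\delta .
\]
\item[(ii)] $\mu_p(fB(\delta,t))\ge1/(2K)$.
\item[(iii)] Some $y\in fB(\delta,t)$ satisfies $|y'|\ge(1-C\eta)s$ and $|y_n-b_n|\le C\eta s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $\B^n$ with a hemisphere by $\Theta_o$, so that $m$ is normalized surface measure. Let $u=\Theta_p\circ f\circ M_{\delta,t}$, and measure derivatives in the spherical metrics. Then $|u|=1$ and $\int u\,dm=0$. Since $f$ is injective,
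\begin{equation}\label{eq:energy}
\int\|Du\|^n\,dm\le2K\mu_p(fB(\delta,t))\le2K .
\end{equation}
The first eigenvalue of $\St^n$ is $n$. By even reflection, every unit vector $e\in\R^{n+1}$ satisfies
\begin{equation}\label{eq:poin}
\int\langle u,e\rangle^2\,dm\le\frac1n\int|\nabla\langle u,e\rangle|^2\,dm\le\frac{(2K)^{2/n}}n\le\frac2n .
\end{equation}
Summing the first inequality over an orthonormal basis gives $1\le\int\|Du\|^2\,dm$. Hence $1\le\int\|Du\|^n\,dm$, and (ii) follows from \eqref{eq:energy}.

For (iii), choose a unit vector $e\in\R^{n-1}$ of which $b'$ is a multiple. By \eqref{eq:poin} there is a point at which the components of $u$ along $e$, $e_n$ and $e_{n+1}$ all have size at most $\sqrt{6/n}$. Write the corresponding point of $fB(\delta,t)$ as $y=b+sw$. Then $|w|-1$, $w_n$ and $\langle w,e\rangle$ all have size at most $C\eta$. The component of $y'$ orthogonal to $e$ has length $s(|w|^2-w_n^2-\langle w,e\rangle^2)^{1/2}$. This proves (iii).

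For (i), we differentiate the equation $\int\Theta_p\circ f\circ M_{\delta,t}\,dm=0$. Its left side is $C^1$ in $(p,\delta,t)$ because $f\in W^{1,n}_{loc}$. When $p$ moves, $\Theta_p$ changes by an infinitesimal M\"obius map of $\St^n$,
\[
\xi\mapsto-v+\langle\xi,v\rangle\xi+A\xi ,
\]
where $A$ is skew-symmetric and $|v|$ is the hyperbolic speed of $p$. The term $Au$ has mean zero. By \eqref{eq:poin}, the matrix $\int u\otimes u\,dm$ has norm at most $2/n$. So the implicit function theorem applies. If the derivative of $M_{\delta,t}$ with respect to the chosen parameter is $DM_{\delta,t}\,V$, then
\[
\Big(\mathrm{Id}-\int u\otimes u\,dm\Big)v=\int Du\,V\,dm ,
\qquad
|v|\le\frac{(2K)^{1/n}}{1-2/n}\,\|V\|_{L^2(m)} .
\]
For the parameter $\delta$ we have $V(w)=-w$, whose spherical length is at most $1$. For the parameter $t$ we have $V(w)=e^\delta W(e^{-\delta}w)$, where
\[
W(w)=\tfrac12(1+|w|^2)e_n-w_nw,\qquad |W(w)|\le\tfrac12(1+|w|^2).
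\]
The spherical length of this field is at most
\[
\frac{e^\delta+e^{-\delta}|w|^2}{1+|w|^2}=\cosh\delta+\sinh\delta\,\frac{1-|w|^2}{1+|w|^2}.
\]
Up to sign, the last fraction is a coordinate function on the hemisphere, so its $L^2(m)$-norm is $(n+1)^{-1/2}$. This proves (i).
\end{proof}

Define $a_0\ge0$ by $\cosh^na_0=K$. Note that $a_0\le C\eta$.

\begin{lemma}\label{lem:sym}
Let $p=(b,s)=F(\delta,t)$.
\begin{enumerate}
\item[(i)] $\alpha_ns^n\le e^{na_0}|fB(\delta,t)|$.
\item[(ii)] If $\delta'>0$ and $\delta-\delta'>Ka_0$, then
\[
\mu_p\big(\R^n\setminus fB(\delta',t)\big)\le\cosh^{-n}\Big(\frac{\delta-\delta'}K-a_0\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a set $E$, define $a(E)$ by $\mu_p(E)=\mu_o(\{|w|<e^{-a(E)}\})$. For $a\ge0$, the ball $\{|w|<e^{-a}\}$ corresponds to a cap of angular radius $\psi\le\pi/2$ with $\sin\psi=1/\cosh a$. Since
\[
\int_0^\psi\sin^{n-1}v\,dv=\sin^n\psi\int_0^1\frac{r^{n-1}\,dr}{\sqrt{1-r^2\sin^2\psi}}\le\sin^n\psi\int_0^{\pi/2}\sin^{n-1}v\,dv ,
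\]
we have
\begin{equation}\label{eq:cap}
\mu_p(E)\le\tfrac12\cosh^{-n}a(E)\qquad\text{if }a(E)\ge0 .
\end{equation}
Let $E=fB(\delta,t)$. Lemma \ref{lem:center}(ii) and \eqref{eq:cap} give $a(E)\le a_0$. The density of $\mu_p$ decreases with the distance from $b$. Hence $|E|\ge\alpha_n(se^{-a(E)})^n$, which is (i).

Let $E'=\R^n\setminus fB(\delta',t)$. The ring between $B(\delta,t)$ and $\partial B(\delta',t)$ has conformal capacity $\omega_{n-1}(\delta-\delta')^{1-n}$. By \eqref{eq:pol}, the capacity between $E$ and $E'$ is at most $K^{n-1}$ times this number.

On the other hand, symmetric decreasing rearrangement on $\St^n$ does not increase the $n$-energy of a function \cite[Chapter 7]{Ba}. So replacing $\Theta_pE$ and $\Theta_pE'$ by antipodal caps of the same measures does not increase the capacity. The capacity between these caps is $\omega_{n-1}(a(E)+a(E'))^{1-n}$. Therefore $a(E)+a(E')\ge(\delta-\delta')/K$, and (ii) follows from \eqref{eq:cap}.
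\end{proof}

\section{Linked spheres}\label{sec:link}

The {\sf curve of centers} is $(b(t),s(t))=F(\delta_*,t)$. A dot denotes the derivative in $t$. By Lemma \ref{lem:center},
\begin{equation}\label{eq:speed}
\sqrt{|\dot b|^2+\dot s^2}\le(1+C\eta)\,s\cosh\delta_* .
\end{equation}
Fix an interval $I=[t_0,t_1]$ and a slab $\Pi=\{y:z_0<y_n<z_1\}$, and assume that
\begin{equation}\label{eq:ends}
fB(\delta_*,t_0)\subset\{y_n\le z_0\},\qquad fB(\delta_*,t_1)\subset\{y_n\ge z_1\}.
\end{equation}
By \eqref{eq:hull}, $b_n(t_0)\le z_0$ and $b_n(t_1)\ge z_1$. So \eqref{eq:speed} gives
\begin{equation}\label{eq:smax}
z_1-z_0\le C|I|\max_Is .
\end{equation}
For $z_0<z<z_1$, let $t_z$ be the first $t\in I$ with $b_n(t)=z$. Let $\rho(z)\in[0,\infty]$ be the radius of the $(n-1)$-ball that has the same measure as $f(\R^n_+)\cap\{y_n=z\}$. Finally, put
\[
\Delta(t)=\{x:|x|=e^t,\ \delta(x)\ge1/n\},\qquad G=\{t\in I:f\Delta(t)\subset\Pi\}.
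\]

\begin{proposition}\label{prop:core}
If \eqref{eq:ends} holds, then
\[
\frac{\sinh\delta_*}K\,|G|+\int_{z_0}^{z_1}\frac{dz}{\max\{\rho(z),s(t_z)\}}
\le\int_I\frac{|\dot b|}s\,dt+C\eta|I|+C\log(2+|I|).
\]
\end{proposition}

The proof uses two metrics on $\R^n$,
\[
\sigma(y)=\max_{t\in I}\sigma_t(y),\qquad \tau(y)=\sup_{\delta\ge\delta_*,\ t\in I}P_{F(\delta,t)}(y),
\]
where $\sigma_t(y)=1/\max\{|y-b(t)|,s(t)\}$. We first bound their volumes. We then show that $\max\{\sigma,\tau\}$ gives the linking spheres enough area.

\begin{lemma}\label{lem:tube}
We have
\[
\frac1{\omega_{n-2}}\int_\Pi\sigma^n\,dy\le\int_I\frac{|\dot b|}s\,dt+C\eta|I|+C\log(2+|I|).
\]
\end{lemma}

\begin{proof}
Choose $t^*\in I$ at which $s$ is largest. At every point,
\[
\sigma^n\le\sigma_{t^*}^n+\int_{t^*}^{t_1}(\partial_t\sigma_t^n)_+\,dt+\int_{t_0}^{t^*}(\partial_t\sigma_t^n)_-\,dt .
\]
The function $\sigma_t^n$ decreases radially from $b(t)$ to $0$. So for a unit vector $e$, the integral of $(\partial_e\sigma_t^n)_\pm$ over $\R^n$ equals the integral of $\sigma_t^n$ over a hyperplane through $b(t)$. That integral is $\frac n{n-1}\omega_{n-2}/s$. The derivative of $\sigma_t^n$ with respect to $s$ is $-ns^{-n-1}$ on a ball of radius $s$, and it vanishes elsewhere. Hence
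\[
\int_{\R^n}(\partial_t\sigma_t^n)_\pm\,dy\le\frac n{n-1}\,\omega_{n-2}\frac{|\dot b|}s+\omega_{n-1}\frac{|\dot s|}s
\le\omega_{n-2}\Big(\frac{|\dot b|}s+C\eta\Big).
\]
Here we used \eqref{eq:speed} and $\omega_{n-1}\le Cn^{-1/2}\omega_{n-2}$.

The integral of $\sigma_{t^*}^n$ over a hyperplane at distance $d$ from $b(t^*)$ is at most $2\omega_{n-2}/\max\{d,s(t^*)\}$. By \eqref{eq:smax}, its integral over $\Pi$ is therefore at most $C\omega_{n-2}\log(2+|I|)$.
\end{proof}

Define $a_1>0$ by $\cosh^na_1=n^3$, and put
\[
\delta'=\delta_*-K(a_0+a_1),\qquad U=\{x:1/n<\delta(x)<\delta'\}.
\]
Then $\delta_*-\delta'\le C\eta$.

\begin{lemma}\label{lem:hidden}
We have $\int_{fU}\tau^n\,dy\le C\omega_{n-2}(1+|I|)/n$.
\end{lemma}

\begin{proof}
For $k\ge0$ let $\delta_k=\delta_*+k/n$. Cut $[\delta_k,\delta_{k+1}]\times I$ into at most $Cn(1+|I|)e^{k/n}$ rectangles, each of $t$-length at most $1/(n\cosh\delta_k)$. On each rectangle, $F$ stays within distance $C/n$ of a point $p=F(\delta_k,t)$, by Lemma \ref{lem:center}(i). So $P_F^n\le CP_p^n$ there.

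By \eqref{eq:ball} and injectivity, $fU$ does not meet $fB(\delta',t)$. Lemma \ref{lem:sym}(ii) gives
\[
\mu_p(fU)\le\cosh^{-n}\Big(a_1+\frac k{nK}\Big)\le n^{-3}\cosh^{-n}\frac k{nK}\le Cn^{-3}e^{-2k/n},
\]
where the last step uses $n\ge2K$. Summing over all rectangles,
\[
\int_{fU}\tau^n\,dy\le C\omega_nn^{-2}(1+|I|)\sum_{k\ge0}e^{-k/n}\le C\omega_n\frac{1+|I|}n .
\]
Since $\omega_n\le C\omega_{n-2}$, the lemma follows.
\end{proof}

Let $\Sigma(\delta,t)\subset\R^n_+$ be the $(n-2)$-sphere on which the coordinates $\delta$ and $t$ take the given values. Put
\[
\varrho(x)=\max\{\sigma(f(x)),\tau(f(x))\}\,\|Df(x)\| .
\]

\begin{lemma}\label{lem:link}
For almost every $(\delta,t)\in(1/n,\delta')\times G$,
\[
\int_{\Sigma(\delta,t)}\varrho^{\,n-2}\,d\cH_{n-2}\ge\omega_{n-2}.
\]
\end{lemma}

\begin{proof}
Write $\Sigma=\Sigma(\delta,t)$. For almost every $(\delta,t)$, the restriction of $f$ to $\Sigma$ is in $W^{1,n}$, and its derivative is the restriction of $Df$. We fix such a pair. We will construct two singular disks in the closed ball $\overline{\Hy}{}^{n+1}$ whose boundaries are linked in $\R^n\cup\{\infty\}$.

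The first disk spans $f\Sigma$. For $\zeta\in\B^{n-1}$, choose a M\"obius automorphism of $\B^{n-1}$ that takes $0$ to $\zeta$. Composing its boundary values with the standard similarity $\St^{n-2}\to\Sigma$ gives a conformal map $g_\zeta:\St^{n-2}\to\Sigma$. Let $X(\zeta)$ be the barycenter of the image of normalized surface measure under $f\circ g_\zeta$. This measure does not depend on the choice of automorphism. By Lemma \ref{lem:DE}, $X$ is continuous and extends continuously to the closed disk, with boundary values parametrizing $f\Sigma$. Since $f\Sigma$ is a compact subset of $\Pi$, \eqref{eq:hull} shows that this disk lies over $\Pi$.

The second disk is a union of curves $L_r$, $r\in\R$. For $r\in I$, the curve $L_r$ starts at $(f(e^re_n),0)$ and follows $F(\cdot,r)$ as the first variable decreases from $\infty$ to $\delta_*$. It then rises vertically from $(b(r),s(r))$ to $\infty$. For $r<t_0$, let $L_r$ be the translate of $L_{t_0}$ by $(r-t_0)e_n$. For $r>t_1$, let it be the translate of $L_{t_1}$ by $(r-t_1)e_n$. These curves define a proper continuous map of a closed half-plane, hence a singular disk $Y$ in $\overline{\Hy}{}^{n+1}$. Its boundary $\Gamma$ is a loop through $\infty$. It consists of the arc $\{f(e^re_n):r\in I\}$ and two rays. By \eqref{eq:ends} and \eqref{eq:hull}, no point of $L_r$ with $r\notin I$ lies over $\Pi$.

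The sphere $\Sigma$ bounds a cap in $\Delta(t)$, which the axis crosses once, transversally. The image of this cap lies in $\Pi$, so it misses the two rays. As $f$ is a homeomorphism onto its image, $\Gamma$ and $f\Sigma$ have linking number $\pm1$. Therefore the two disks intersect. They meet the boundary sphere only in the disjoint sets $f\Sigma$ and $\Gamma$. So they have a common point $p=X(\zeta)\in\Hy^{n+1}$, and $p$ lies on some $L_r$ with $r\in I$.

We claim that
\begin{equation}\label{eq:dom}
P_p\le\max\{\sigma,\tau\}.
\end{equation}
If $p$ lies on the first part of $L_r$, then $P_p\le\tau$. Otherwise $p=(b(r),h)$ with $h\ge s(r)$. If $|y-b(r)|\ge s(r)$, then $P_p(y)\le1/|y-b(r)|\le\sigma(y)$. If $|y-b(r)|<s(r)$, then $P_p(y)$ decreases in $h$ for $h\ge s(r)$, so that $P_p(y)\le P_{F(\delta_*,r)}(y)\le\tau(y)$. This proves \eqref{eq:dom}.

The map $u=\Theta_p\circ f\circ g_\zeta:\St^{n-2}\to\St^n$ has mean zero. The first eigenvalue of $\St^{n-2}$ is $n-2$, so the mean of $\|Du\|^2$ is at least $1$. Since $n-2\ge2$, so is the mean of $\|Du\|^{n-2}$. The integral of $\|Du\|^{n-2}$ is invariant under conformal changes of variable. Thus
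\[
\omega_{n-2}\le\int_\Sigma\big(P_p(f(x))\,\|Df(x)\|\big)^{n-2}\,d\cH_{n-2}(x),
\]
and \eqref{eq:dom} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:core}]
Let $U'=\{x\in U:\log|x|\in G\}$, so that $fU'\subset\Pi$. In the metric \eqref{eq:metric}, each sphere $\Sigma(\delta,t)$ has area $\omega_{n-2}$. Lemma \ref{lem:link} and H\"older's inequality give
\[
\int_{\St^{n-2}}(|x'|\varrho)^n\,d\omega\ge\omega_{n-2}
\]
on almost every such sphere in $U'$. Since $dx=|x'|^n\cosh\delta\,d\delta\,dt\,d\omega$, we obtain
\begin{equation}\label{eq:inside}
\omega_{n-2}|G|\big(\sinh\delta'-\sinh\tfrac1n\big)\le\int_{U'}\varrho^n\,dx
\le K\int_{fU'}\sigma^n\,dy+K\int_{fU}\tau^n\,dy .
\end{equation}
The last step uses the distortion inequality and the injectivity of $f$.

Next consider the hyperplane $\{y_n=z\}$. On it $\sigma\ge\sigma_{t_z}$, and $\sigma_{t_z}$ decreases radially from the point $b(t_z)$ of this hyperplane. Among all sets with the measure of an $(n-1)$-ball of radius $\rho(z)$, the ball centered at $b(t_z)$ leaves the least mass of $\sigma_{t_z}^n$ outside. Therefore
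\begin{equation}\label{eq:outside}
\int_{\Pi\setminus f(\R^n_+)}\sigma^n\,dy\ge\omega_{n-2}\int_{z_0}^{z_1}\frac{dz}{\max\{\rho(z),s(t_z)\}} .
\end{equation}
Divide \eqref{eq:inside} by $K$ and add \eqref{eq:outside}. The two integrals of $\sigma^n$ are over disjoint subsets of $\Pi$. Lemmas \ref{lem:tube} and \ref{lem:hidden} now give the proposition, because $\sinh\delta'-\sinh\frac1n\ge\sinh\delta_*-C\eta$.
\end{proof}

\section{Proof of Theorem \ref{thm:cone}}\label{sec:cone}

We may replace $\B^n$ by $\R^n_+$. We first describe the model maps, which give the upper bound. Write $\chi=\sinh\delta$.

For the cone, let $K=\sqrt{1+\cos\theta}$. Define $g$ by $(\delta,t,\omega)\mapsto(\tilde\delta,\tilde t,\omega)$, where
\[
\sinh\tilde\delta=\frac{\cos\theta+\chi}{\sin\theta},\qquad\tilde t=\frac{\sin\theta}K\,t .
\]
This extends to a locally Lipschitz homeomorphism of $\R^n_+$ onto $D_\theta$. In the metric \eqref{eq:metric} it is isometric in the $\omega$-directions. Its two other principal stretchings have product $1/K$, and the one in the $t$-direction is
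\[
\frac1K\Big(1+\frac{2\chi\cos\theta}{1+\chi^2}\Big)^{1/2}\in[1/K,1].
\]
So the largest stretching is $1$ and the Jacobian is $1/K$. Thus $g$ is $K$-quasiconformal.

For the cylinder, let $K\ge\sqrt2$ and $\gamma=\sqrt{1-K^{-2}}$, and put
\begin{equation}\label{eq:model}
g(x)=\Big(\frac{x'}{\gamma|x'|+x_n/K},\ \log|x|\Big).
\end{equation}
This maps $\R^n_+$ onto the cylinder of radius $1/\gamma$. Use the metric $|dy|/|y'|$ in the image. Again $g$ is isometric in the $\omega$-directions, and the two other stretchings have product $1/K$. The one in the $t$-direction is $(\gamma+\chi/K)/\sqrt{1+\chi^2}$. It is at most $1$ by the Cauchy--Schwarz inequality, and at least $1/K$ because $\gamma\ge1/K$. So $g$ is $K$-quasiconformal. Taking $K=\sqrt2$ and rescaling the image gives $K_I(D_0)\le\sqrt2$.

We turn to the lower bound. Let $f$ be a $K$-quasiconformal map of $\R^n_+$ onto $D_\theta$. We may assume that $K\le\sqrt2$ and, by enlarging $C(\theta)$, that $n$ is large. Choose $\delta_*$ with $\sinh\delta_*=1$. Constants $C$ may now depend on $\theta$, while $O(\cdot)$ refers to $T\to\infty$ with $f$ and $n$ fixed.

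Let $g$ be the model map onto $D_\theta$. Then $g^{-1}\circ f$ is a quasiconformal self-map of $\R^n_+$. It extends by reflection to a quasiconformal map of $\R^n\cup\{\infty\}$; see \cite[Section 35]{V}. After precomposing $f$ with a M\"obius map, we may assume that the extension fixes $0$ and $\infty$. It is then quasisymmetric on $\R^n$.

Put $h(y)=y_n$ if $\theta=0$, and $h(y)=\log y_n$ if $\theta>0$. Up to a bounded error, $h\circ g$ is a positive multiple of $\log|x|$. So quasisymmetry provides $A=A(f)$ such that
\begin{equation}\label{eq:qs}
A^{-1}\log\frac{|\tilde x|}{|x|}-A\le h(f(\tilde x))-h(f(x))\le A\log\frac{|\tilde x|}{|x|}+A
\qquad\text{for }|x|\le|\tilde x| .
\end{equation}
For large $T$ let $\ell=h(f(e^Te_n))-h(f(e_n))$.

We first bound $\ell$ from below. Suppose $\theta=0$. By \eqref{eq:qs}, there is a piece of $D_0$ of length $\ell+O(1)$ whose segments parallel to the axis all have preimages crossing the half-ring $\{x\in\R^n_+:1<|x|<e^T\}$. By \eqref{eq:pol},
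\[
\alpha_{n-1}(\ell+O(1))^{1-n}\le K^{n-1}\,\tfrac12\omega_{n-1}T^{1-n}.
\]
If $\theta>0$ we use radial segments instead. The left side then acquires the factor $\sin^{n-1}\theta$, since the cap $D_\theta\cap\St^{n-1}$ has area at least $\alpha_{n-1}\sin^{n-1}\theta$. As $\omega_{n-1}\le2n\alpha_{n-1}$, we obtain
\begin{equation}\label{eq:ell}
\ell+O(1)\ge(1-C\eta)\frac TK\cdot
\begin{cases}1,&\theta=0,\\ \sin\theta,&\theta>0.\end{cases}
\end{equation}

Now let $I=[0,T]$. Let $\Pi$ be the slab on which
\[
h(f(e_n))+A'<h<h(f(e^Te_n))-A',
\]
where $A'$ is large and independent of $T$. By \eqref{eq:ball} and \eqref{eq:qs}, condition \eqref{eq:ends} holds and $|G|\ge T-O(1)$.

The point $y$ of Lemma \ref{lem:center}(iii) lies in $D_\theta$. It follows that
\[
\max\{\rho(z),s(t_z)\}\le(1+C\eta)\cdot
\begin{cases}1,&\theta=0,\\ z\tan\theta,&\theta>0.\end{cases}
\]
Together with \eqref{eq:ell}, this shows that in both cases the integral on the left of Proposition \ref{prop:core} is at least $(K^{-1}\cos\theta-C\eta)T-O(1)$. Hence
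\begin{equation}\label{eq:horizontal}
\int_0^T\frac{|\dot b|}s\,dt\ge\Big(\frac{1+\cos\theta}K-C\eta\Big)T-O(\log T).
\end{equation}
We also have
\begin{equation}\label{eq:vertical}
\int_0^T\frac{|\dot s|}s\,dt\ge\Big(\frac{\sin\theta}K-C\eta\Big)T-O(\log T).
\end{equation}
This is trivial for $\theta=0$. For $\theta>0$, \eqref{eq:smax} gives $\log\max_Is\ge\ell-O(\log T)$. Since $s(0)$ does not depend on $T$, \eqref{eq:vertical} follows from \eqref{eq:ell}.

By \eqref{eq:speed} and Minkowski's inequality, the vector formed by the left sides of \eqref{eq:horizontal} and \eqref{eq:vertical} has length at most $(1+C\eta)\sqrt2\,T$. Dividing by $T$ and letting $T\to\infty$, we get
\[
\sqrt2+C\eta\ge\frac{\sqrt{(1+\cos\theta)^2+\sin^2\theta}}K=\frac{\sqrt2\,\sqrt{1+\cos\theta}}K .
\]
Thus $K\ge\sqrt{1+\cos\theta}-C\eta$, and Theorem \ref{thm:cone} is proved.

\begin{proof}[Proof of Proposition \ref{prop:better}]
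The formula
\[
\Lambda(\phi)=(n-1)\int_0^1\frac{r^{n-2}\,dr}{\sqrt{1-r^2\sin^2\phi}}
\]
shows that $\Lambda$ increases from $1$ and that $\Lambda(\pi/4)<\sqrt2$. The function $\cos\phi+\sin\phi$ decreases from $\sqrt2$ to $1$ on $[\pi/4,\pi/2]$. So $\phi_n$ exists and is unique, and $K=\Lambda(\phi_n)<\sqrt2$.

Let $\phi$ be the angle between $x$ and $e_n$. Define $g(x)=(q(\phi)x'/|x|,\log|x|)$, where
\[
q(\phi)=\Big(\frac{\Lambda(\phi)}K\Big)^{\frac1{n-1}}\quad(\phi\le\phi_n),
\qquad
q(\phi)=\frac K{\cos\phi+\sin\phi}\quad(\phi\ge\phi_n).
\]
Then $q(\phi_n)=1$. The singular values of $|x|Dg$ are $1$, then $q$ with multiplicity $n-2$, and $(q\sin\phi)'$.

For $\phi<\phi_n$ we have $q\le1$ and $(q\sin\phi)'=1/(Kq^{n-2})\le1$. For $\phi>\phi_n$ we have $1\le q\le K$ and $(q\sin\phi)'=q^2/K\le q$. In both cases $\|Dg\|^n=KJ(\cdot,g)$. So $g$ is a $K$-quasiconformal map of $\R^n_+$ onto the cylinder of radius $K$.
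\end{proof}

\section{Exponential integrability}\label{sec:expint}

In this section $K>1$ and $\gamma=\sqrt{1-K^{-2}}$. We choose $\delta_*$ with $\tanh\delta_*=1/K$, so that
\begin{equation}\label{eq:choice}
\cosh\delta_*-K^{-1}\sinh\delta_*=\gamma .
\end{equation}
Constants $C$ depend only on $K$, while constants $C_n$ may depend on both $n$ and $K$. Neither depends on the map.

\begin{proof}[Proof of Theorem \ref{thm:growth}]
Let $T=\log\frac{1+|x|}{1-|x|}$. After a M\"obius change of variable and a rotation of the image, $f$ is defined on $\R^n_+$ and
\[
|f(\R^n_+)|\le\alpha_n,\qquad f(e_n)=0,\qquad f(e^Te_n)=\ell e_n .
\]
We must show that $\ell\le(\gamma+C\eta)T^{1-1/n}$ when $T\ge C_n$. We may assume that $\ell\ge\gamma T^{1-1/n}$.

Our first task is to choose the slab and the interval. Let $R=R(\delta_*)$ and
\[
Q_t=\{x:\ \delta(x)\ge1/n,\ |\log|x|-t|\le R\}.
\]
This is a compact connected subset of $\R^n_+$ that contains $B(\delta_*,t)$ and $\Delta(t)$. The standard interior oscillation estimate for quasiregular maps (see \cite{Re}) is invariant under scaling. It gives
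\[
(\diam fQ_t)^n\le C_n\big|f(\{x\in\R^n_+:|\log|x|-t|<R+1\})\big| .
\]
Hence $\diam fQ_t\le C_n$ and $\int_\R(\diam fQ_t)^n\,dt\le C_n$.

Let $E(z)$ be the set of $t\in[0,T]$ for which $fQ_t$ meets $\{y_n=z\}$. By Fubini's theorem and H\"older's inequality,
\[
\int_\R|E(z)|\,dz\le\int_0^T\diam fQ_t\,dt\le C_nT^{1-1/n}\le C_n\ell .
\]
So we can choose $z_0\in(\ell/n,2\ell/n)$ and $z_1\in(\ell-2\ell/n,\ell-\ell/n)$ such that $|E(z_0)|+|E(z_1)|\le C_n$. For $T\ge C_n$ we have $fQ_0\subset\{y_n<z_0\}$ and $fQ_T\subset\{y_n>z_1\}$.

Let $t_1$ be the first $t\ge0$ with $fQ_t\subset\{y_n\ge z_1\}$. Let $t_0$ be the last $t\le t_1$ with $fQ_t\subset\{y_n\le z_0\}$. Then $I=[t_0,t_1]\subset[0,T]$ satisfies \eqref{eq:ends}. For $t_0<t<t_1$, the connected set $fQ_t$ either lies in $\Pi$ or meets $\partial\Pi$. Thus $|G|\ge|I|-C_n$.

Write $r(z)=\max\{\rho(z),s(t_z)\}$. Proposition \ref{prop:core}, \eqref{eq:speed} and \eqref{eq:choice} give
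\begin{equation}\label{eq:recip}
\int_{z_0}^{z_1}\frac{dz}{r(z)}\le(\gamma+C\eta)|I|+C_n\log(2+T)\le(\gamma+C\eta)T
\end{equation}
for $T\ge C_n$.

Next we bound the integral of $r^{n-1}$. We have $\int\rho^{n-1}\,dz\le\alpha_n/\alpha_{n-1}\le2$. By \eqref{eq:ball}, each point lies in $B(\delta_*,t)$ only for $t$ in a set of measure at most $2R$. So the area formula, \eqref{eq:speed} and Lemma \ref{lem:sym}(i) give
\[
\int_{z_0}^{z_1}s(t_z)^{n-1}\,dz\le\int_Is^{n-1}|\dot b|\,dt\le C\int_Is^n\,dt\le Ce^{na_0}.
\]
By H\"older's inequality and \eqref{eq:recip},
\[
\Big(1-\frac4n\Big)\ell\le\Big(\int_{z_0}^{z_1}\frac{dz}r\Big)^{1-\frac1n}\Big(\int_{z_0}^{z_1}r^{n-1}\,dz\Big)^{\frac1n}
\le\big((\gamma+C\eta)T\big)^{1-\frac1n}C^{\frac1n}e^{a_0}.
\]
Since $a_0\le C\eta$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expint}]
Let $f$ be $K$-quasiconformal and satisfy \eqref{eq:norm}. Let $\kappa=\gamma+C\eta$ be the constant of Theorem \ref{thm:growth}. For $r\ge1/2$, H\"older's inequality along radii gives
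\[
\int_{\St^{n-1}}|f^\star(\zeta)-f(r\zeta)|^n\,d\cH_{n-1}(\zeta)\le\Big(\frac{1-r}r\Big)^{n-1}\int_{\B^n}\|Df\|^n\,dx\le C_n(1-r)^{n-1}.
\]
Take $r$ with $T=\log\frac{1+r}{1-r}$, so that $1-r\le2e^{-T}$. Theorem \ref{thm:growth} and Chebyshev's inequality show that
\[
\cH_{n-1}\big(\{|f^\star|>\kappa T^{1-1/n}+1\}\big)\le C_ne^{-(n-1)T},\qquad T\ge C_n .
\]
Summing over integers $T$, we see that \eqref{eq:cm} is uniformly bounded whenever $\beta\kappa^{n/(n-1)}<n-1$. Hence
\[
\beta(n,K)\ge(n-1)\kappa^{-n/(n-1)}\ge n(1/\gamma-C\eta).
\]

For the upper bound let $K\ge\sqrt2$, and let $g$ be the map \eqref{eq:model}. For large $T$, let $B_T$ be the ball with diameter $[e_n,e^Te_n]$, and let $x_T$ be its center. Since $1<|x|<e^T$ on $B_T$,
\[
|gB_T|\le\alpha_{n-1}\gamma^{1-n}T .
\]
On the part of $\partial B_T$ within distance $1$ of $e_n$ we have $|g-g(x_T)|\ge T-2$. This part makes up a proportion at least $e^{-(n-1)T}/C_n$ of the sphere.

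Transfer $g-g(x_T)$ to $\B^n$ by a similarity, and divide by $(\alpha_{n-1}\gamma^{1-n}T/\alpha_n)^{1/n}$. The resulting map $f_T$ is $K$-quasiconformal and satisfies \eqref{eq:norm}. On a set of measure at least $e^{-(n-1)T}/C_n$,
\[
|f_T^\star|^{\frac n{n-1}}\ge\gamma\,(\alpha_n/\alpha_{n-1})^{\frac1{n-1}}\,T-C_n .
\]
Letting $T\to\infty$, we conclude that
\[
\beta(n,K)\le\frac{n-1}\gamma\Big(\frac{\alpha_{n-1}}{\alpha_n}\Big)^{\frac1{n-1}}\le n\Big(\frac1\gamma+C\eta\Big).
\]
Since $1/\gamma=K/\sqrt{K^2-1}$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A.~Baernstein II, \emph{Symmetrization in Analysis}, Cambridge University Press, 2019.

\bibitem{BCG} G.~Besson, G.~Courtois and S.~Gallot, Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative, \emph{Geom. Funct. Anal.} 5 (1995), 731--799.

\bibitem{BS} E.~Bombieri and L.~Simon, On the Gehring link problem, in \emph{Seminar on Minimal Submanifolds}, Ann. of Math. Stud. 103, Princeton University Press, 1983.

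\bibitem{CM} S.-Y.~A.~Chang and D.~E.~Marshall, On a sharp inequality concerning the Dirichlet integral, \emph{Amer. J. Math.} 107 (1985), 1015--1033.

\bibitem{DE} A.~Douady and C.~J.~Earle, Conformally natural extension of homeomorphisms of the circle, \emph{Acta Math.} 157 (1986), 23--48.

\bibitem{E} C.~L.~Epstein, Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, 1984.

\bibitem{FI} R.~L.~Frank and P.~Ivanisvili, The sharp constant in the Chang--Marshall inequality, arXiv:2610.15378.

\bibitem{GV} F.~W.~Gehring and J.~V\"ais\"al\"a, The coefficients of quasiconformality of domains in space, \emph{Acta Math.} 114 (1965), 1--70.

\bibitem{GP} A.~Guerra and E.~Prywes, On the optimal conformal capacity of linked curves, arXiv:2305.17015.

\bibitem{HV} K.~Hag and M.~K.~Vamanamurthy, The coefficients of quasiconformality of cones in $n$-space, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} 3 (1977).

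\bibitem{JS} I.~Johnstone and D.~Siegmund, On Hotelling's formula for the volume of tubes and Naiman's inequality, \emph{Ann. Statist.} 17 (1989), 184--194.

\bibitem{LY} P.~Li and S.-T.~Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982), 269--291.

\bibitem{PPR} P.~Pankka, P.~Poggi-Corradini and K.~Rajala, Sharp exponential integrability for traces of monotone Sobolev functions, \emph{Nagoya Math. J.} 192 (2008).

\bibitem{PR} P.~Poggi-Corradini and K.~Rajala, An egg-yolk principle and exponential integrability for quasiregular mappings, \emph{J. London Math. Soc.} (2) 76 (2007).

\bibitem{Re} Yu.~G.~Reshetnyak, \emph{Space Mappings with Bounded Distortion}, Transl. Math. Monogr. 73, American Mathematical Society, 1989.

\bibitem{Ri} S.~Rickman, \emph{Quasiregular Mappings}, Springer, 1993.

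\bibitem{V} J.~V\"ais\"al\"a, \emph{Lectures on $n$-Dimensional Quasiconformal Mappings}, Lecture Notes in Math. 229, Springer, 1971.

\end{thebibliography}

\end{document}
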